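\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\AR}{\mathsf{R}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ER}{Erd\H{o}s-R\'{e}nyi}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1}}

\title{The Hardness of Estimating Random Regular Graphs with\\ Node Differential Privacy}
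\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the planted clique conjecture, we show that efficient node-differentially-private algorithms are polynomially less accurate than inefficient ones, even for counting the edges of a random graph. Consider a uniformly random $n$-node graph with $m$ edges whose degrees differ by at most one, and let $\eps=n^{-a}$ for any $0<a<1$. Up to $n^{o(1)}$ factors, the optimal error in estimating $m$ is $\eps^{-3/2}$, while the optimal error in polynomial time is $\min\{\eps^{-2},\sqrt n/\eps\}$. In particular, the degree of a random regular graph can be released privately down to $\eps\approx n^{-2/3}$, but efficiently only down to $\eps\approx n^{-1/2}$. The proof is a reduction from planted clique to uniformly random graphs with prescribed degrees.
\end{abstract}

\section{Introduction}

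\emph{Node differential privacy (node-DP)} protects each member of a network together with all of that member's relationships. Since one node can have an enormous effect on a graph statistic, accurate node-DP estimators usually start from an algorithm that is stable on typical graphs and then extend it to all graphs~\cite{BBDS13,KNRS13}. Such an extension always exists~\cite{BCSZ18}, but the generic construction takes exponential time.

Sealfon and Ullman~\cite{SU19} pointed out that this left efficient estimators far behind inefficient ones in even the simplest network models. Since then, one gap after another has been closed by better algorithms. There are now efficient node-DP estimators for \ER~graphs~\cite{SU19,CDHS24}, for graphons with a constant number of blocks~\cite{CDDHLS24} and for communities~\cite{MKLZ26}, as well as node-stable projections onto bounded-degree graphs~\cite{ASSSU26}. This progress suggests that if a graph parameter is easy to estimate without privacy, then the optimal node-DP accuracy might always be attainable in polynomial time.

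In this work we show that this is false under the standard planted clique conjecture, and that it fails for the number of edges in a random regular or almost-regular graph. Without privacy this problem is trivial. With privacy, we determine both the optimal error and the optimal polynomial-time error, and the two differ by a polynomial factor whenever $\eps$ is an inverse polynomial larger than $1/n$.

\subsection{Background: Node-Private Algorithms for Counting Edges}

We measure error in edges. The Laplace mechanism has error $\Theta(n/\eps)$. For $G(n,p)$, Borgs et al.~\cite{BCSZ18} reduced the overhead due to privacy to $\tO(\sqrt n/\eps)$ in exponential time. Sealfon and Ullman~\cite{SU19} gave a quadratic-time estimator with error
\[
O\left(\frac k\eps+\frac1{\eps^2}\right)
\]
on every graph whose degrees are within $k$ of their average. They proved this optimal for worst-case graphs, using disjoint unions of cliques, and left open whether the $1/\eps^2$ term can be avoided efficiently on random graphs. Chen, Ding, Hua and Steurer~\cite{CDHS24} removed it for $G(n,p)$, where they match the statistical lower bound up to logarithmic factors.

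Computational barriers to privacy are known in other settings. Cryptographic lower bounds such as~\cite{UV11} concern worst-case data and high-dimensional outputs. Georgiev and Hopkins~\cite{GH22} obtained a gap for sparse mean estimation with very small failure probability, assuming a secret-leakage strengthening of planted clique. Chen, Ding, Majid and McKelvie~\cite{CDMM26} gave low-degree evidence for gaps in high-dimensional Bayesian estimation. To our knowledge, no gap caused by node privacy was known for any random graph model.

\subsection{Our Results}

Let $\AR(n,m)$ be the uniform distribution over $n$-node graphs with $m$ edges whose degrees differ by at most one. When $d=2m/n$ is an integer, this is the random $d$-regular graph. The \emph{error} of an algorithm $\cA$ is
\[
\max_{m}\ \E_{G\sim\AR(n,m),\,\cA}\,|\cA(G)-m| .
\]
Privacy is required on all graphs. In the next three statements $0<a<1$ is a constant, $\eps=n^{-a}$, and the lower bounds rule out guarantees that hold for all large $n$. Our main result identifies the best error that can be achieved efficiently.

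\begin{thm}[Efficient Algorithms]\label{thm:eff}
There is a polynomial-time $\eps$-node-DP algorithm with error $\tO(\min\{\eps^{-2},\sqrt n/\eps\})$. Assuming the planted clique conjecture, for every $\eta>0$, no polynomial-time $(\eps,\delta)$-node-DP algorithm with $\delta\le\eps$ has error
\[
n^{-\eta}\cdot\min\left\{\frac1{\eps^{2}},\ \frac{\sqrt n}{\eps}\right\}.
\]
\end{thm}

So for $\eps\ge n^{-1/2}$ the estimator of~\cite{SU19} is essentially optimal among efficient algorithms, even on random inputs. Inefficient algorithms do strictly better.

\begin{thm}[All Algorithms]\label{thm:stat}
There is an $\eps$-node-DP algorithm with error $\tO(\eps^{-3/2})$. For every $\eta>0$, no $(\eps,\delta)$-node-DP algorithm with $\delta\le\eps$ has error $n^{-\eta}\eps^{-3/2}$.
\end{thm}

The ratio between the two rates is $\min\{\eps^{-1/2},\sqrt{\eps n}\}$, which can be as large as $n^{1/4}$. For regular graphs the gap takes a particularly simple form.

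\begin{cor}[Regular Graphs]\label{cor:reg}
Consider $\eps$-node-DP algorithms that, for every $d$, output the degree of a random $d$-regular graph with probability at least $2/3$. They exist if $a<2/3$ and do not exist if $a>2/3$. Polynomial-time ones exist if $a<1/2$ and, assuming the planted clique conjecture, do not exist if $a>1/2$.
\end{cor}

The gap also appears at $\eps=1$ if high confidence is required, and it appears for estimation under node corruptions (Remark~\ref{rem:more}).

\medskip
Here is where the rates come from. A private algorithm cannot react much to the rewiring of a set $S$ of $t\approx1/\eps$ nodes. If two regular graphs agree outside $S$, then their edge counts differ by about as much as their edge counts \emph{inside} $S$. In a random graph, the number of edges in every $t$-set is within $\tO(t^{3/2})$ of its mean. The best bound that we can certify efficiently is $\tO(\min\{t^2,t\sqrt n\})$. In $G(n,p)$ this difference is invisible, because fluctuating degrees already force an error of $t\sqrt n$.

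For the lower bound we hide a dense set $S$ in a random regular graph, in such a way that deleting $S$ leaves what looks like part of a random graph with \emph{more} edges. The main difficulty is that planted clique instances have independent edges, whereas our output must satisfy $n$ exact degree constraints and be almost uniform subject to them. We use the edges derived from the instance as the proposals of a rapidly mixing Markov chain on a small random set of pairs, and use the remaining pairs to repair the degrees. A local limit theorem for degree sequences, together with a reflection argument, identifies the law of the graph outside $S$.

Several ingredients are borrowed. Deriving hardness of privacy from hardness of robustness follows~\cite{GH22}. Converting a planted clique into a rotated Gaussian signal follows~\cite{MW15,BBH18,BB20}, and Bresler and Jiang~\cite{BJ23} used such rotations to hide the edge count of a planted dense subgraph with independent edges. Our local limit theorem uses the Fourier method of~\cite{MW90,BH13,IM18}. Our upper bounds follow the robustness-to-privacy approach of~\cite{HKMN23,AUZ23,CDHS24}.

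\section{Preliminaries}

Two graphs on $[n]$ are at \emph{node distance} at most $t$ if, for some set $S$ of at most $t$ nodes, they agree on all pairs that avoid $S$. We write $e(S)$ for the number of edges inside $S$, and $\U(f)$ for the uniform distribution over graphs with degree sequence $f$.

\begin{definition}[Node-DP~\cite{DMNS06}]
An algorithm $\cA$ is \emph{$(\eps,\delta)$-node-DP} if $\Pr[\cA(G)\in T]\le e^\eps\Pr[\cA(G')\in T]+\delta$ for every set $T$ and all $G,G'$ at node distance one. It is \emph{$\eps$-node-DP} if this holds with $\delta=0$.
\end{definition}

By induction, graphs at node distance $t$ satisfy the \emph{group privacy} inequality
\begin{equation}\label{eq:group}
\Pr[\cA(G)\in T]\le e^{t\eps}\big(\Pr[\cA(G')\in T]+t\delta\big).
\end{equation}

\begin{fact}[Exponential Mechanism~\cite{MT07}]\label{fact:em}
Suppose that each score $s(m;G)$, $0\le m\le\binom n2$, changes by at most $\lambda$ when one node is rewired. Sampling $m$ with probability proportional to $\exp(-\eps s(m;G)/2\lambda)$ is $\eps$-node-DP. With probability $1-\beta$, the score of the output exceeds the minimum by at most $(2\lambda/\eps)\log(n^2/\beta)$.
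\end{fact}

\begin{conj}[Planted Clique~\cite{Jer92,Kuc95}]\label{conj:pc}
For every $0<\gamma<1/2$, every randomized polynomial-time test has advantage $o(1)$ in distinguishing $G(N,1/2)$ from $G(N,1/2)$ with a clique added on a uniformly random set of $\lfloor N^{1/2-\gamma}\rfloor$ nodes.
\end{conj}

\mypar{Probabilistic Tools.} We use ``w.h.p.'' for probability $1-o(1)$, and call two distributions \emph{close} if their total variation distance is $o(1)$. A distribution $P$ is \emph{contiguous to} $P'$ if events of probability $o(1)$ under $P'$ have probability $o(1)$ under $P$. The notation $\tO$ hides polylogarithmic factors. Asymptotic statements concern arbitrary sequences of instances, so their error terms are uniform once the bounds in their hypotheses are fixed. Our reductions handle real numbers to polynomially many bits, which costs $o(1)$ in total variation.

\begin{fact}[Log-Concave Concentration; see~\cite{Led01}]\label{fact:lc}
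Let $z$ have density proportional to $e^{-V}$ on a convex set, where $\nabla^2V\succeq Q/K$ and $Q\succ0$. If a real function $\Psi$ is $L$-Lipschitz for the norm $\sqrt{z^\top Qz}$, then $\E e^{\lambda(\Psi-\E\Psi)}\le e^{K\lambda^2L^2/2}$ for all real $\lambda$.
\end{fact}

\begin{fact}[Sampling Matchings~\cite{JS89}]\label{fact:js}
Suppose a graph has at most $r$ times as many matchings that miss exactly two nodes as it has perfect matchings. Then a perfect matching can be sampled within total variation $\zeta$ of uniform in time polynomial in the size of the graph, $r$ and $\log(1/\zeta)$.
\end{fact}

\section{Estimators for Almost-Regular Graphs}

In this section we prove the upper bounds. Let $p=m/\binom n2$, and let $M_m(G)$ be the adjacency matrix of $G$ with $p$ subtracted from every off-diagonal entry.

\begin{lem}\label{lem:typical}
There is a constant $C$ such that the following hold for $G\sim\AR(n,m)$.
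\begin{enumerate}
\item With probability $1-\beta$, every set $S$ of size $s\le n/2$ satisfies
\begin{equation}\label{eq:mixed}
\Big|e([n]\setminus S)-p\tbinom{n-s}2\Big|\le Cs\sqrt{s\log n+\log(1/\beta)} .
\end{equation}
\item With probability $1-n^{-2}$ we have $\|M_m(G)\|\le C\sqrt{n\log n}$.
\end{enumerate}
\end{lem}

\begin{proof}
For nodes $u,v$, let $W$ be the set of other nodes adjacent to exactly one of them. A \emph{trade} at $(u,v)$ reassigns the nodes of $W$ to $u$ and $v$ uniformly at random, keeping both degrees fixed. Trades preserve $\U(f)$.

(1) Condition on the degree sequence. List $S$ as $u_1,\dots,u_s$, choose distinct $v_1,\dots,v_s\notin S$, and perform the trades at $(u_1,v_1),\dots,(u_s,v_s)$ in order. Let $X_i$ be the number of neighbors of $u_i$ among $u_1,\dots,u_{i-1}$, minus the corresponding number for $v_i$. Trades after the $i$th do not change $X_i$. Given the earlier trades, $X_i$ is a sum of at most $i-1$ signs sampled without replacement. Its mean is at most $1$ in absolute value, since the two degrees differ by at most one. Hoeffding's inequality~\cite{Hoe63} gives $\E\exp(\lambda\sum_iX_i)\le\exp(|\lambda|s+\lambda^2s^2/4)$.

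The final graph has the same law as $G$. By Jensen's inequality the bound also holds for the average of $\sum_iX_i$ over all choices of the $u_i$ and $v_i$. The degrees in $S$ sum to $sp(n-1)+O(s)$, so this average equals
\[
e(S)-\frac{s-1}{2(n-s)}\big(sp(n-1)-2e(S)\big)+O(s)=\frac{n-1}{n-s}\Big(e(S)-p\tbinom s2\Big)+O(s).
\]
Also $e([n]\setminus S)-p\binom{n-s}2=e(S)-p\binom s2+O(s)$. A union bound over $S$ proves the claim.

(2) Fix $W$ and all pairs other than those between $\{u,v\}$ and $W$. The number of graphs with given degrees is then a binomial coefficient $\binom{|W|}{j}$. Hence, if $f_u\ge f_v+2$, moving one unit of degree from $u$ to $v$ does not decrease the number of graphs. So an almost-regular sequence is the most likely of the at most $n^n$ degree sequences with $m$ edges, and $G(n,p)$ is almost regular with $m$ edges with probability at least $n^{-n-2}$. Under $G(n,p)$, Hoeffding's inequality and a net of size $9^n$ show that the norm bound fails with probability at most $n^{-n-4}$ for large $C$.
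\end{proof}

\begin{thm}\label{thm:ineff}
Let $\eps\le1$ and $\tau=(2/\eps)\log(n^2/\beta)\le n/2$. There is an $\eps$-node-DP algorithm that, for every $m$ and $G\sim\AR(n,m)$, outputs $m\pm O(\tau^{3/2}\sqrt{\log n})$ with probability $1-2\beta$.
\end{thm}

\begin{proof}
Let $s(m';G)$ be the node distance from $G$ to the nearest graph that has $m'$ edges and satisfies~\eqref{eq:mixed} for its own density $p'$, or $n$ if there is none. Apply Fact~\ref{fact:em} with $\lambda=1$. With probability $1-2\beta$, the graph $G$ satisfies~\eqref{eq:mixed} and the output $m'$ has score at most $\tau$. The two graphs then agree outside a set of size $s\le\tau$, so $|p-p'|\binom{n-s}2=O(\tau^{3/2}\sqrt{\log n})$.
\end{proof}

\begin{thm}\label{thm:sdp}
For $\eps=n^{-a}$ with $0<a<1$, there is a polynomial-time $\eps$-node-DP algorithm with error $\tO(\sqrt n/\eps)$.
\end{thm}

\begin{proof}
Let $\Lambda=(C+2)\sqrt{n\log n}$. Define $s(m';G)$ as the minimum, over a unit vector $w_0$ and vectors $w_1,\dots,w_n$ of norm at most one, of
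\[
\max\bigg\{\sum_{i}\|w_0-w_i\|^2,\ \ \max_{\|x\|^2\le n}\Big(\frac1\Lambda\Big|\sum_{i,j\ge1}x_ix_j\ip{w_i,w_j}M_{m'}(G)_{ij}\Big|-\|\one-x\|^2\Big)\bigg\}.
\]
If node $v$ is rewired, replace $w_v$ by $0$. The first term grows by at most one. So does the second, because the effect is the same as replacing $x_v$ by $0$. Thus the score has sensitivity one.

The objective is convex in the Gram matrix of the $w_i$, and evaluating it amounts to maximizing two quadratics over a ball. The ellipsoid method therefore computes the score deterministically to additive error one in polynomial time. We apply Fact~\ref{fact:em} to the computed scores, with $\lambda=3$ and $\beta=n^{-2}$.

For accuracy, suppose $M=M_m(G)$ satisfies Lemma~\ref{lem:typical}(2). We have $\one^\top M\one=0$ and $\|M\one\|\le\sqrt n$, so $|x^\top Mx|\le\Lambda(\|\one-x\|^2+1)$. Taking all $w_i=w_0$ shows $s(m;G)\le1$. Hence with probability $1-\beta$ the output $m'$ has score at most $\tau=O(\log n/\eps)$.

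For vectors witnessing this score, the choice $x=\one$ gives $|\sum\ip{w_i,w_j}M_{m'}(G)_{ij}|\le\Lambda\tau$. Expanding each $w_i$ around $w_0$ gives $|\sum\ip{w_i,w_j}M_{ij}|\le\|M\|\tau+2\sqrt{n\tau}$. Subtracting,
\[
|p-p'|\cdot\Big(\big\|\textstyle\sum_iw_i\big\|^2-n\Big)=O(\Lambda\tau).
\]
Since $\|\sum_iw_i\|\ge n-\sqrt{n\tau}$, we get $|m-m'|=O(\Lambda\tau)$. The failure events add $O(1)$ to the expected error.
\end{proof}

Theorem~\ref{thm:ineff} with $\beta=n^{-2}$ gives the upper bound in Theorem~\ref{thm:stat}. Theorem~\ref{thm:sdp} and the $O(1/\eps^2)$ bound of~\cite{SU19} for $k=1$ give the upper bound in Theorem~\ref{thm:eff}. Rounding $2\cA(G)/n$ gives the positive parts of Corollary~\ref{cor:reg}.

\section{A Local Limit Theorem for Degrees}\label{sec:llt}

In this section we estimate the probability that a graph with independent, slightly biased edges has a given degree sequence. There are $N$ nodes, $0<\gamma<1/20$ is a constant, and $\alpha=N^{-\gamma}$.

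A \emph{host} is a set $\Gamma$ of pairs of one of two kinds. It is \emph{dense} if every node lies in at most $2\alpha N$ pairs outside $\Gamma$. It is a \emph{cross} if it consists of all pairs meeting a set $S$ with $N^{1/2+\gamma}\le|S|\le N/2$. For a dense host we put $S=[N]$. In both cases $t=|S|$.

We encode a subgraph of $\Gamma$ as $X\in\{\pm1\}^\Gamma$, with $+1$ for an edge. Under $P_q$ the $X_e$ are independent with means $q_e$. For $e=\{u,v\}$, let $b_e\in\R^N$ be the indicator of $\{u,v\}$ and write $z_e=z_u+z_v$. Let $B$ be the matrix with rows $b_e$, $e\in\Gamma$, and put
\[
Q=B^\top B,\qquad \Pi=BQ^{-1}B^\top,\qquad \sigma_e^2=\Pi_{ee}=\max_{z\neq0} z_e^2/\|Bz\|^2 .
\]
The subgraph has degree sequence $f$ exactly when $B^\top X=2f-\deg_\Gamma$. We call $y=2f-\deg_\Gamma$ \emph{admissible} if $f$ is an integer vector with even sum.

\begin{lem}\label{lem:sigma}
For a dense host, $\|Q^{-1}\|_{\infty\to\infty}=O(1/N)$. For every host, $\sigma_e^2=O(1/N)$ if $e\subseteq S$, and $\sigma_e^2=O(1/t)$ otherwise.
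\end{lem}

\begin{proof}
For the complete host, $Q=(N-2)I+\one\one^\top$, whose inverse has $\infty\to\infty$ norm $O(1/N)$. A dense host perturbs $Q$ by $O(\alpha N)$ in this norm, so a Neumann series gives both claims. For a cross, $\sum_e\sigma_e^2=N$, and by symmetry the $t(N-t)$ pairs leaving $S$ have equal $\sigma_e$. If $\bar z$ is the mean of $z$ on $S$, then $\|Bz\|^2\ge(N-t)\sum_{u\in S}(z_u-\bar z)^2+4\binom t2\bar z^2$. So $\sigma_e^2=O(1/N+1/t^2)$ inside $S$.
\end{proof}

Let $g$ be a standard normal variable clipped to $[-\log N,\log N]$. For small real $r$, define
\[
\phi_e(r)=\E\big[\log\cosh\zeta-\zeta^2/2\big],\qquad \zeta=r+i\sigma_eg .
\]
This function is real, and $\phi_e'(r)=\E[\tanh\zeta-\zeta]=O((|r|+\sigma_e\log N)^3)$.

\begin{thm}\label{thm:llt}
Let $\Gamma$ be a host, let $y$ be admissible, and let $\|q\|_\infty\le1/2$. Put $\rho=BQ^{-1}(y-B^\top q)$ and $\omega_e=|\rho_e|+\sigma_e\log N$. If $\sum_e(\omega_e^6+q_e^2\omega_e^2)=o(1)$, then
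\[
P_q(B^\top X=y)=(2+o(1))\frac{(2/\pi)^{N/2}}{\sqrt{\det Q}}\exp\Big(-\frac{\|\rho\|^2}2+\sum_e\big(\phi_e(\rho_e)+q_e\phi_e'(\rho_e)\big)\Big).
\]
\end{thm}

\begin{proof}
All coordinates of $B^\top X-y$ are even. Fourier inversion, with the contour shifted by $Q^{-1}(y-B^\top q)$, gives
\[
P_q(B^\top X=y)=\pi^{-N}\int_{(\R/\pi\Z)^N}I(z)\,dz,\qquad I(z)=\prod_e(\cosh\zeta_e+q_e\sinh\zeta_e)\,e^{-(q_e+\rho_e)\zeta_e},
\]
where $\zeta_e=\rho_e+iz_e$. By admissibility, $I$ is invariant under translation by $\frac\pi2\one$. Let $\mu$ be the probability measure with density proportional to $|I|$. This density is proportional to $\prod_e(1-c_e\sin^2z_e)^{1/2}$, where $1-c_e$ is the square of $(q_e+\tanh\rho_e)/(1+q_e\tanh\rho_e)$. In particular $c_e\in[\frac12,1]$, and each factor lies between $|\cos z_e|$ and $\exp(-\frac14\sin^2z_e)$.

\mypar{Localizing to a cube.} Fix a small constant $\kappa>0$. Comparison with the region $\|z\|_\infty\le1/N$ shows that $\sum_e\sin^2z_e=O(N\log N)$ w.h.p.\ under $\mu$. Call $e\in\Gamma$ \emph{tight} if $z_e$ is within $\kappa/4$ of $\pi\Z$. Then all but $O(N\log N)=o(t^2)$ pairs of $\Gamma$ are tight. So some $s\in S$ forms tight pairs with all but $o(t)$ nodes of $S$ and all but $o(N)$ nodes of $[N]$. Two of these nodes of $S$ form a tight pair with each other, which puts $z_s$ within $3\kappa/8$ of $0$ or $\pi/2$ modulo $\pi$. After possibly translating by $\frac\pi2\one$, every node $v$ therefore has the following property: all but an $o(1)$ fraction of its neighbors $u$ have $|z_u|\le\kappa$.

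This property does not involve $z_v$. Condition on values of the other coordinates for which it holds, and let $k\ge\sqrt N$ be the degree of $v$ in $\Gamma$. When $10\kappa\le|z_v|\le\pi/2$, the product of the $k$ factors at $v$ is at most $e^{-19\kappa^2k}$. The average of its logarithm over $|z_v|\le\kappa$ is at least $-4\kappa^2k-o(k)$, because $\log|\cos|$ is integrable. By Jensen's inequality, $|z_v|\ge10\kappa$ has conditional probability $e^{-\Omega(k)}$. Hence $\mu$ has mass $1-o(1)$ on the cube $[-10\kappa,10\kappa]^N$ together with its translate.

On this cube the density is even, and for small $\kappa$ the Hessian of its negative logarithm is at least $Q/4$. By Fact~\ref{fact:lc}, all but an $o(1)$ fraction of the mass of the cube lies in its subset
\[
\Omega=\{z:\ |z_e|\le\sigma_e\log N\text{ for all }e\}.
\]
(The set $\Omega\subseteq\R^N$ is inside the cube because every node lies in a triangle of $\Gamma$.)

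\mypar{The main term.} On $\Omega$ we have $I(z)=\exp(-\|\rho\|^2/2-z^\top Qz/2+\Psi(z))$, where $\Psi=\sum_e\psi_e(\zeta_e)$ and
\begin{align*}
\psi_e(\zeta)&=\log\cosh\zeta-\zeta^2/2+\log(1+q_e\tanh\zeta)-q_e\zeta\\
&=\log\cosh\zeta-\zeta^2/2+q_e(\tanh\zeta-\zeta)+O(q_e^2|\zeta|^2).
\end{align*}
Extend $\Psi$ to $\R^N$ by clipping each $z_e$ at $\pm\sigma_e\log N$. Since $|\psi_e'|=O(\omega_e^3+|q_e|\omega_e)$, the extension is $o(1)$-Lipschitz for the norm $\|Bz\|$.

Now let $z\sim\cN(0,Q^{-1})$. Then $z\in\Omega$ w.h.p., and Fact~\ref{fact:lc}, applied to the real and imaginary parts, gives $\E|e^{\Psi-\E\Psi}-1|=o(1)$. Each $z_e$ has law $\cN(0,\sigma_e^2)$, so $\E\Psi$ is real and equals $\sum_e(\phi_e(\rho_e)+q_e\phi_e'(\rho_e))+o(1)$. Thus both $\int_\Omega I$ and $\int_\Omega|I|$ equal
\[
(1+o(1))(2\pi)^{N/2}(\det Q)^{-1/2}\exp(-\|\rho\|^2/2+\E\Psi).
\]
The translate of $\Omega$ contributes the same amount, and the rest of the torus contributes $o(\int_\Omega|I|)$.
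\end{proof}

On a dense host, call $(q,y)$ \emph{tame} if $y$ is admissible, $\|q\|_\infty\le1/2$, $\|q\|^2=\tO(N^{1-\gamma})$, and the \emph{residual} $\xi=y-B^\top q$ satisfies $\|\xi\|_\infty=\tO(\sqrt N)$. Note that $\|\rho\|^2=\xi^\top Q^{-1}\xi$.

\begin{cor}\label{cor:ratio}
If $(q,y)$ and $(q',y')$ are tame on the same dense host and $\|\xi-\xi'\|\le N^{1-\gamma/4}$, then
\[
\frac{P_q(B^\top X=y)}{P_{q'}(B^\top X=y')}=(1+o(1))\exp\Big(\frac{\|\rho'\|^2-\|\rho\|^2}2\Big).
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:sigma}, $\omega_e=\tO(N^{-1/2})$. So Theorem~\ref{thm:llt} applies, and $\phi_e'=\tO(N^{-3/2})$ on the relevant range. By Cauchy-Schwarz, $\sum_e|q_e\phi_e'(\rho_e)|=\tO(\|q\|/\sqrt N)=o(1)$, and likewise for $q'$. Similarly, $\sum_e|\phi_e(\rho_e)-\phi_e(\rho_e')|=\tO(\|\rho-\rho'\|/\sqrt N)=\tO(N^{-\gamma/4})$.
\end{proof}

\begin{cor}\label{cor:conc}
Let $(q,y)$ be tame on the complete host, with $\|q\|_\infty\le1/4$, and let $X\sim P_q(\cdot\mid B^\top X=y)$. If $\|h\|\le\log N$ and $\|h\|_\infty\le1/4$, then
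\[
\E\exp\ip{h,X-q-\rho}\le(1+o(1))\exp(\|h\|^2/2).
\]
Consequently, for any $h$ with $\|h\|_\infty\le\|h\|/(4\log N)$, we have $|\ip{h,X-q-\rho}|\le\|h\|\log N$ except with probability $N^{-\omega(1)}$.
\end{cor}

\begin{proof}
Tilting $P_q$ by $e^{\ip{h,X}}$ gives $P_{q+u}$, where $|u_e|\le|h_e|$ and $u_e=h_e+O(|q_eh_e|+h_e^2)$. By Hoeffding's lemma and Corollary~\ref{cor:ratio},
\[
\E e^{\ip{h,X-q}}\le e^{\|h\|^2/2}\,\frac{P_{q+u}(B^\top X=y)}{P_q(B^\top X=y)}=(1+o(1))\,e^{\|h\|^2/2+\ip{\rho,u}-\|\Pi u\|^2/2}.
\]
Finally, $\ip{\rho,u-h}=\tO(N^{-1/2})(\|q\|\|h\|+\|h\|^2)=o(1)$. The tail bound follows from Markov's inequality, after scaling $h$ to have norm $\log N$.
\end{proof}

\section{Planting a Signal in a Graph with Given Degrees}

In this section we turn independent edges carrying an unknown weak signal into a graph with prescribed degrees. We keep the notation of Section~\ref{sec:llt}. Matrices without a subscript refer to the complete host. Fix positive integers $t$ and $\Delta$ with
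\begin{equation}\label{eq:params}
t\le N/2,\qquad \Delta\le tN^{-1/2-2\gamma},\qquad N\Delta\text{ even},
\end{equation}
and put $c=2\Delta/(N-1)$ and $\theta=\Delta N/(\alpha t^2)$. Then $t\ge N^{1/2+2\gamma}$ and $\theta t\le N^{1/2-\gamma}$.

\begin{definition}
A \emph{signal} on a set $S$ of size $t$ is a symmetric $N\times N$ matrix $q$ with zero row sums such that, for all $u$ and $v$ (possibly equal),
\[
q_{uv}=c/\alpha\ \text{ if }u,v\notin S,\qquad q_{uv}=\tO(\theta t/N)\ \text{ if }u\in S,\ v\notin S,\qquad q_{uv}=\tO(\theta)\ \text{ if }u,v\in S.
\]
The distribution $P_q$ is defined by the off-diagonal entries.
\end{definition}

\subsection{The Sampler}

Algorithm~\ref{alg:plant} sees $q$ only through $R+1$ samples, where $R=\lceil\log^2N\rceil$. If a step is undefined or exceeds its polynomial time budget, the algorithm outputs the empty graph.

\begin{algorithm}[t]
\caption{Imposing a degree sequence.}\label{alg:plant}
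\KwIn{A degree sequence $f$ and independent samples $X^{(0)},\dots,X^{(R)}\sim P_q$.}
\KwOut{A graph with degree sequence $f$.}
Put each pair in $F$ independently with probability $\alpha$, and let $\Gamma$ be the set of remaining pairs.\\
Let $y=2f-(N-1)\one$. For $Y\in\{\pm1\}^F$, define $x(Y)=\sum_{e\in F}Y_eb_e$ and $w(Y)=\exp\big(-\frac12(y-x(Y))^\top Q_\Gamma^{-1}(y-x(Y))\big)$.\\
Let $Y$ be the restriction of $X^{(0)}$ to $F$.\\
\For{$r=1,\dots,R$ and each $e\in F$ in a fixed order}{
Let $Y'$ be $Y$ with coordinate $e$ set to $X^{(r)}_e$.\\
Replace $Y$ by $Y'$ with probability $\min\{1,w(Y')/w(Y)\}$.}
Return $Y$ together with an almost uniform $X\in\{\pm1\}^\Gamma$ satisfying $B_\Gamma^\top X=y-x(Y)$.
\end{algorithm}

\begin{prop}\label{prop:plant}
Let $f$ be an integer vector with even sum and $f_v=N/2+\tO(\sqrt N)$ for all $v$. Algorithm~\ref{alg:plant} runs in polynomial time and has the following guarantees.
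\begin{enumerate}
\item If $q=0$, its output is close to $\U(f)$.
\item If $q$ is a signal on $S$, its output can be coupled with a sample from $\U(f+\Delta\one)$ so that w.h.p.\ the two graphs agree on all pairs avoiding $S$.
\end{enumerate}
\end{prop}

We first dispose of the diagonal of the signal. Add $c/(\alpha t)$ to each pair leaving $S$. The off-diagonal row sums now vanish outside $S$ and are $\tO(\theta)$ on $S$. By Lemma~\ref{lem:sigma} for the complete host on $S$, we can cancel them by adding $\tO(\theta/t)$ to the pairs inside $S$. The total change has Euclidean norm $\tO(\theta)$, so it moves the law of the $R+1$ samples by $\tO(\theta)=o(1)$ in total variation. It also preserves the entry bounds. From now on we treat $q$ as a vector indexed by pairs, with
\begin{equation}\label{eq:q}
B^\top q=0,\qquad\|q\|_\infty=o(1),\qquad\|q\|^2=\tO(N^{1-2\gamma}),\qquad\max_v\sum_{e\ni v}|q_e|=\tO(N^{1/2-\gamma}).
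\end{equation}
Proposition~\ref{prop:plant} follows from the next two lemmas.

\subsection{The Law of the Output}

\begin{lem}\label{lem:output}
If $q$ satisfies~\eqref{eq:q}, then the output of Algorithm~\ref{alg:plant} is close to $\nu_0=P_{\alpha q}(\cdot\mid B^\top X=y)$.
\end{lem}

\begin{proof}
W.h.p.\ $\Gamma$ is a dense host. Fix such an $F$, and let $q_F$ equal $q$ on $F$ and zero elsewhere. We first show that the output is close to $\nu_F=P_{q_F}(\cdot\mid B^\top X=y)$. Call $Y$ \emph{balanced} if $\|x(Y)\|_\infty\le N^{1/2-\gamma/3}$.

\mypar{Mixing.} Each update is a Metropolis step for the distribution $\pi_F(Y)\propto P_q(Y)w(Y)$. By Lemma~\ref{lem:sigma}, a proposal is rejected with probability
\begin{equation}\label{eq:rej}
O\big((\|x(Y)\|_\infty+\|y\|_\infty+1)/N\big)=O(\alpha).
\end{equation}
Couple the chain with a stationary copy, using the same proposals and the same acceptance coins. If the copies disagree at $e$, then after the update at $e$ they agree except with probability $O(\alpha)$. If they agree at $e$, then their acceptance probabilities differ by at most $4\sum_{e'}|b_e^\top Q_\Gamma^{-1}b_{e'}|$, where $e'$ ranges over their disagreements. Moreover,
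\[
\sum_{e'\in F}|b_e^\top Q_\Gamma^{-1}b_{e'}|\le2\alpha N\,\|Q_\Gamma^{-1}b_e\|_1=O(\alpha).
\]
So each sweep at least halves the largest probability of disagreement at a pair, and the final $Y$ is close to $\pi_F$.

\mypar{Balance.} Let $K$ be the maximum of $\|x(Y)\|_\infty$ over the run. At any time, $x(Y)_v$ is the sum of the values written in two blocks of consecutive updates of pairs at $v$, counting the initialization as a sweep. By~\eqref{eq:rej}, the value written at $e$ has conditional mean $q_e+O((K+\|y\|_\infty+1)/N)$. Azuma's inequality and a union bound over all blocks give, w.h.p.,
\[
K\le\tO(N^{1/2-\gamma})+O(\alpha)(K+\|y\|_\infty+1)+\tO(\sqrt{\alpha N}).
\]
So the final $Y$ is balanced w.h.p., and hence so is a sample from $\pi_F$. The restriction of $\nu_F$ to $F$ is also balanced w.h.p. To see this, apply Corollary~\ref{cor:conc} to the indicator of the pairs of $F$ at each node.

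The marginal of $\nu_F$ on $F$ is proportional to $P_q(Y)\,P_0(B_\Gamma^\top X=y-x(Y))$. For balanced $Y$, Corollary~\ref{cor:ratio} on the host $\Gamma$ shows that the second factor is $(1+o(1))w(Y)$ times a constant. Thus this marginal is close to $\pi_F$.

\mypar{Completion.} Under $\nu_F$, the pairs in $\Gamma$ are uniform subject to the remaining degree requirements $f'$. To sample them we use Tutte's gadget, as in~\cite{JS90}. Replace each node $v$ by one node for each pair of $\Gamma$ at $v$, joined completely to $\deg_\Gamma(v)-f'_v$ new nodes, and join the two nodes that represent each pair. Every subgraph of $\Gamma$ with degrees $f'$ corresponds to the same number of perfect matchings. A matching that misses two nodes yields a subgraph with degrees $f''$, where $\|f''-f'\|_1\le2$, and the multiplicity is larger by a factor of at most $O(N^2)$. For balanced $Y$, Corollary~\ref{cor:ratio} shows that each such $f''$ has $O(1)$ times as many subgraphs as $f'$. So Fact~\ref{fact:js} applies with $r=O(N^4)$.

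\mypar{Averaging over $F$.} Let $Z_F=P_{q_F}(B^\top X=y)$ and $Z=P_{\alpha q}(B^\top X=y)$. Since $\E_FP_{q_F}=P_{\alpha q}$, we have $\E Z_F=Z$ and $\nu_0=\E_F[(Z_F/Z)\nu_F]$. Put $u=q_F-\alpha q$ and $\rho^*=BQ^{-1}y$. Corollary~\ref{cor:ratio} gives
\[
Z_F/Z=(1+o(1))\exp\big(\ip{\rho^*,u}-\|\Pi u\|^2/2\big).
\]
The $u_e$ are independent and centered, with variances at most $q_e^2$. So $\E\ip{\rho^*,u}^2$ and $\E\|\Pi u\|^2$ are both $\tO(\|q\|^2/N)=o(1)$. Hence $Z_F/Z\to1$ in probability. As it is nonnegative with mean one, it also converges in $L^1$. Therefore $\E_F\nu_F$ is close to $\nu_0$.
\end{proof}

\subsection{Deleting the Planted Set}

\begin{lem}\label{lem:delete}
Let $q$ be a signal on $S$, corrected to satisfy~\eqref{eq:q}. The subgraphs induced on $[N]\setminus S$ by $\nu_0$ and by $\U(f+\Delta\one)$ are close.
\end{lem}

\begin{proof}
We introduce a third distribution by reflecting the first through the second. For $j=0,1,2$, let
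\[
q^{(j)}=\alpha q+j(c\one-\alpha q),\qquad y^{(j)}=y+2j\Delta\one,\qquad \nu_j=P_{q^{(j)}}(\cdot\mid B^\top X=y^{(j)}).
\]
This agrees with the definition of $\nu_0$, and $\nu_1=\U(f+\Delta\one)$ because $q^{(1)}$ is constant. The three pairs $(q^{(j)},y^{(j)})$ are tame and have the same residual $y$. By Corollary~\ref{cor:ratio}, the probabilities $Z_j=P_{q^{(j)}}(B^\top X=y^{(j)})$ agree up to factors $1+o(1)$.

In this proof, let $\Gamma$ be the cross of $S$, and let $H$ be the restriction of $X$ to the pairs outside $\Gamma$. All three bias vectors equal $c$ on those pairs. So the marginal laws of $H$ are
\[
\nu_j(H)=P_{c\one}(H)\,g_j(H)/Z_j,\qquad g_j(H)=P_{q^{(j)}}\Big(B_\Gamma^\top X=y^{(j)}-\sum_{e\notin\Gamma}H_eb_e\Big).
\]
The residual in $g_j(H)$ is $y-\sum_{e\notin\Gamma}(H_e-c)b_e$, which does not depend on $j$. Let $\rho=\rho(H)\in\R^\Gamma$ be the corresponding vector in Theorem~\ref{thm:llt}.

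If $H$ comes from $X\sim\nu_1$, then $\rho=\Pi_\Gamma(X-c\one)|_\Gamma$. Row $e$ of $\Pi_\Gamma$ has norm $\sigma_e$, and its entries are at most $\sigma_e\max_{e'}\sigma_{e'}$ in absolute value, so Corollary~\ref{cor:conc} applies to it. The centering there is $\rho^*=BQ^{-1}y$. Its entries are $\tO(N^{-1/2})$, and its restriction to $\Gamma$ is fixed by $\Pi_\Gamma$. It follows that w.h.p.\ $H$ is \emph{good}, meaning that $\omega_e=\tO(N^{-1/2})$ inside $S$ and $\omega_e=\tO(t^{-1/2})$ on the rest of $\Gamma$. For good $H$ and each $j$,
\[
\sum_{e\in\Gamma}\omega_e^6=\tO\Big(\frac{t^2}{N^3}+\frac N{t^2}\Big)=o(1),\qquad\sum_{e\in\Gamma}(q_e^{(j)})^2\omega_e^2=\tO\Big(\frac{\theta^2t^2}N\Big)=o(1).
\]

So Theorem~\ref{thm:llt} applies to all three $g_j(H)$, with the same $\rho$. For fixed $\rho$, the exponent in that theorem is an affine function of the biases, and $q^{(1)}$ is the midpoint of $q^{(0)}$ and $q^{(2)}$. Hence
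\begin{equation}\label{eq:geo}
\sqrt{\nu_0(H)\nu_2(H)}=(1+o(1))\,\nu_1(H)\qquad\text{for all good }H.
\end{equation}
Summing over good $H$ gives $\sum_H\sqrt{\nu_0(H)\nu_2(H)}\ge1-o(1)$. So the marginals of $\nu_0$ and $\nu_2$ have Hellinger distance $o(1)$, and the function $\sqrt{\nu_0\nu_2}$ is within $o(1)$ of $\nu_0$ in $\ell_1$. By~\eqref{eq:geo}, and because its total mass is at most one, it is also within $o(1)$ of $\nu_1$.
\end{proof}

\section{Lower Bounds for Almost-Regular Graphs}

In this section we prove the lower bounds. They all follow from one statement, which does not mention privacy.

\begin{thm}\label{thm:core}
Fix $0<a<1$ and $\eta>0$, and let $t=\Theta(n^a)$ be an efficiently computable integer. Let $d=2\lfloor n/4\rfloor$ and $m=nd/2$. For each item below, there are an efficiently computable integer $D$ and jointly distributed graphs $G,G'$ such that $G$ and $G'$ are w.h.p.\ at node distance at most $t$, the law of $G'$ is contiguous to $\AR(n,m+D)$, and the item holds for large $n$.
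\begin{enumerate}
\item $D\ge n^{-\eta}t^{3/2}$, and the law of $G$ is close to $\AR(n,m)$.
\item $D\ge n^{-\eta}\min\{t^2,t\sqrt n\}$ and, assuming Conjecture~\ref{conj:pc}, no polynomial-time test distinguishes $G$ from $\AR(n,m)$ with constant advantage for all large $n$.
\end{enumerate}
If $a>2/3$ in the first item, or $a>1/2$ in the second, then $G'$ can be taken to be a uniformly random regular graph of degree $d+2D/n$.
\end{thm}

We start with two ways of producing signals that cannot be detected. In both, $N$, $t$ and $\Delta$ satisfy~\eqref{eq:params}.

\begin{lem}[Statistically hidden signals]\label{lem:statsig}
If $\Delta\le t^{3/2}N^{-1-2\gamma}$, then there is a random signal $q$ such that $R+1$ samples from $P_q$, averaged over $q$, are close to $R+1$ samples from $P_0$.
\end{lem}

\begin{proof}
Choose $S$ uniformly, and let $u=\one_S-(t/N)\one$. Put $q=\theta_0uu^\top$ with $\theta_0=cN^2/(\alpha t^2)$. This is a signal, and $\theta_0=\Theta(\theta)=O(t^{-1/2}N^{-\gamma})$. For an independent copy $q'=\theta_0u'u'^\top$, the $\chi^2$-divergence between the two laws satisfies
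\[
1+\chi^2=\E\prod_e(1+q_eq_e')^{R+1}\le\E\exp\big((R+1)\theta_0^2\ip{u,u'}^2/2\big).
\]
Here $\ip{u,u'}=|S\cap S'|-t^2/N$ is a centered hypergeometric variable, which is subgaussian with variance proxy $t/4$~\cite{Hoe63}. Since $R\theta_0^2t=o(1)$, the right side is $1+o(1)$.
\end{proof}

\begin{lem}[Computationally hidden signals]\label{lem:pcsig}
Let $k=\lfloor N^{1/2-\gamma/2}\rfloor$. There is a randomized polynomial-time map from $N$-node graphs to $R+1$ sign vectors with the following properties. On $G(N,1/2)$, its output is close to $R+1$ samples from $P_0$. On $G(N,1/2)$ with a planted $k$-clique, its output is close to $R+1$ samples from $P_q$ for a random signal $q$.
\end{lem}

\begin{proof}
Let $K$ be the clique, with $K=\emptyset$ in the first case. Let $\mu=1/\log N$, and let $\varphi$ be the standard normal density. Replace each edge by a sample from $\cN(\mu,1)$. Replace each non-edge by a sample from the density proportional to $(2\varphi(x)-\varphi(x-\mu))_+$, which can be drawn by rejection from $\varphi$. Taking the positive part changes the mass by $N^{-\omega(1)}$. So, up to $o(1)$ in total variation, we obtain a symmetric matrix $Y$ with zero diagonal whose upper entries are independent unit-variance Gaussians, with mean $\mu$ inside $K$ and mean zero elsewhere.

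Let $\ell=\lfloor t/k\rfloor$, and choose independent uniform $\ell$-subsets $S_1,\dots,S_N$ of $[N]$. Let $V$ be the matrix with rows $v_i=\one_{S_i}-(\ell/N)\one$. We have $\|v_i\|^2\le\ell$ and $\E V^\top V\preceq2\ell I$. The matrix Chernoff bound~\cite{Tro12} gives
\[
\Pr\big[\|V\|^2\ge\ell\log N\big]\le N(2e/\log N)^{\log N}=o(1).
\]
Assume that $\|V\|^2\le\ell\log N$. The mean of $V^\top YV$ is $\mu W$, where
\[
W=\sum_{i,j\in K,\ i\ne j}v_iv_j^\top .
\]

Let $T$ be the linear map that sends the upper entries of $Y$ to $R+1$ copies of the upper entries of $V^\top YV/L$, where $L=\sqrt{R+1}\,\ell\log N$. Then $\|T\|\le1$. Adding independent $\cN(0,I-TT^\top)$ noise to $TY$ produces independent variables $Z^{(r)}_e\sim\cN(\mu W_e/L,1)$. Define $\theta_0$ by $\theta_0k(k-1)\ell^2/N^2=c/\alpha$, so that $\theta_0=\Theta(\theta)$. Put
\[
\lambda=\theta_0L/\mu=\tO(\theta t/k)=\tO(N^{-\gamma/2}).
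\]
We output independent signs $X^{(r)}_e$ whose means are $\lambda Z^{(r)}_e$, clipped to $[-1,1]$. If $K=\emptyset$, these signs are unbiased.

Otherwise, let $q=\theta_0W$, and let $S$ be any $t$-set containing $\bigcup_{i\in K}S_i$. The rows of $q$ sum to zero. Each $v_i$ with $i\in K$ equals $-\ell/N$ outside $S$, so $q_{uv}=c/\alpha$ for $u,v\notin S$. Let $s_u$ be the number of $i\in K$ with $u\in S_i$. W.h.p.\ $s_u\le\log N$ for all $u$, and we always have $|W_{uv}|\le(s_u+t/N)(s_v+t/N)$. So w.h.p.\ $q$ is a signal on $S$. Finally, $\lambda Z_e^{(r)}$ has mean $q_e=o(1)$ and standard deviation $\lambda$, so clipping changes the mean by $N^{-\omega(1)}$.
\end{proof}

When $t$ is small, we plant the signal in an induced subgraph on $N<n$ nodes, and raise the degrees of those nodes by one.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Choose $\gamma$ small in terms of $a$ and $\eta$. Define $\Delta^*(N)=t^{3/2}N^{-1-2\gamma}$ for the first item and $\Delta^*(N)=tN^{-1/2-2\gamma}$ for the second. There are two cases.
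\begin{itemize}
\item If $\Delta^*(n)\ge2$, let $N=n$, and let $\Delta$ be the largest even integer not exceeding $\Delta^*(n)$.
\item Otherwise let $\Delta=1$, and let $N$ be the largest even integer with $N\le n$ and $\Delta^*(N)\ge1$.
\end{itemize}
Put $D=N\Delta/2$. In both cases~\eqref{eq:params} holds and $N=n^{\Omega(1)}$. We have $D=\Omega(n^{-3\gamma}t^{3/2})$ for the first item, and $D=\Omega(n^{-8\gamma}\min\{t^2,t\sqrt n\})$ for the second. Under the hypotheses in the last sentence of the theorem, we are in the first case.

\mypar{The reduction.} Given $R+1$ sign vectors on the node set $U=[N]$, proceed as follows. Sample $G_0$ from $\U(d\one)$ on $[n]$, up to $o(1)$ in total variation, using Proposition~\ref{prop:plant}(1) with fresh unbiased signs. Let $f$ be the degree sequence of $G_0[U]$. Replace $G_0[U]$ by the output of Algorithm~\ref{alg:plant} on $f$ and the given vectors. Finally, relabel the nodes at random.

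By Corollary~\ref{cor:conc} on $n$ nodes, w.h.p.\ $f_v=N/2+\tO(\sqrt N)$ for all $v\in U$. Given the pairs not inside $U$, the graph $G_0[U]$ has law $\U(f)$. So if the input comes from $P_0$, Proposition~\ref{prop:plant}(1) shows that the output is close to $\AR(n,m)$.

Let $G$ be the output when the input comes from Lemma~\ref{lem:statsig} (first item) or from Lemma~\ref{lem:pcsig} with a planted clique (second item). The claims about $G$ follow. In particular, a test for $G$ would contradict Conjecture~\ref{conj:pc} for infinitely many $N$, since a matching $n=N^{O(1)}$ can be found by search.

By Proposition~\ref{prop:plant}(2), w.h.p.\ $G$ is within node distance $t$ of the graph $G'$ obtained by replacing $G_0[U]$ with a sample from $\U(f+\Delta\one)$ and applying the same relabeling. (If $f$ is atypical, define $G'$ arbitrarily.) In the first case, $G'$ is a uniformly random $(d+\Delta)$-regular graph, and we are done.

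\mypar{Contiguity in the second case.} A random relabeling of $\U(d\one+\one_U)$ has law $\AR(n,m+D)$. So it suffices to compare $G'$, before relabeling, with $\U(d\one+\one_U)$. Write $\#(f)$ for the number of graphs with degree sequence $f$. For typical $f$, the likelihood ratio is
\[
\frac{\#(d\one+\one_U)}{\#(d\one)}\cdot\frac{\#(f)}{\#(f+\one)} .
\]
We apply Corollary~\ref{cor:ratio} with $q=0$ to each factor. The first factor is $O(1)$, since both residuals have bounded entries. For the second, put $y=2f-(N-1)\one$. As $Q^{-1}\one=\one/(2N-2)$ for the complete host on $U$, this factor is $\exp(\sum_vy_v/(N-1)+O(1))$.

Now $\sum_vy_v=2\sum_{e\subseteq U}X_e$, where $X$ encodes $G_0$. Applying Corollary~\ref{cor:conc} with $h_e=1/N$ on the pairs inside $U$ gives $\E\exp(\sum_{e\subseteq U}X_e/N)=O(1)$. So the likelihood ratio is bounded in probability under the law of $G'$, which implies contiguity.
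\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:eff} and~\ref{thm:stat} and Corollary~\ref{cor:reg}]
Apply Theorem~\ref{thm:core} with $t=\lfloor1/(10\eps)\rfloor$ and with $\eta/2$ in place of $\eta$. An algorithm that violates one of the two theorems has error $o(D)$. Consider the test that accepts when $\cA$ outputs a value below $m+D/2$. It accepts $\AR(n,m)$ w.h.p. It accepts $\AR(n,m+D)$ with probability $o(1)$, and by contiguity the same is true of $G'$. By group privacy~\eqref{eq:group}, it accepts $G$ with probability at most $e^{0.1}/10+o(1)$. This contradicts the corresponding item of Theorem~\ref{thm:core}.

For Corollary~\ref{cor:reg}, the graph $G'$ is a uniformly random regular graph of degree other than $d$. The test that accepts when $\cA$ outputs $d$ accepts $\AR(n,m)$ with probability at least $2/3$. It accepts $G$ with probability at most $e^{0.1}(1/3+1/10)+o(1)<1/2$, which is again a contradiction.
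\end{proof}

\begin{rem}\label{rem:more}
Theorem~\ref{thm:core} applies directly to estimators that must tolerate $t$ adversarially rewired nodes, as in~\cite{AJKSZ22}, because w.h.p.\ $G$ is such a corruption of $G'$.

It also gives a gap at constant $\eps$. Take $\eps=1$, $\delta=0$ and failure probability $\beta=\exp(-n^a)$. Theorem~\ref{thm:ineff} achieves accuracy $\tO(n^{3a/2})$. Suppose that an efficient algorithm achieves accuracy better than $D/2$, where $D$ comes from the second item of Theorem~\ref{thm:core} with $t=\lfloor n^a/4\rfloor$. By Markov's inequality and contiguity, w.h.p.\ $G'$ is a graph on which the test above accepts with probability at most $\sqrt\beta$. The test then accepts $G$ with probability at most $e^t\sqrt\beta+o(1)=o(1)$. So, under Conjecture~\ref{conj:pc}, efficient algorithms cannot achieve accuracy $n^{-\eta}\min\{n^{2a},n^{a+1/2}\}$ for any $\eta>0$.
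\end{rem}

\end{document}
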